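\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\db}{\overline{d}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\fn}[2]{[\![#1,#2]\!]}

\begin{document}

\title[The Homotopy Lie-Rinehart Algebra of a Foliation]{A Short Construction of the Strong Homotopy Lie-Rinehart Algebra of a Foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The leafwise forms of a foliation, together with the leafwise forms with
values in its normal bundle, carry a strong homotopy Lie-Rinehart structure.
It lifts the Lie-Rinehart structure in cohomology and is canonical up to
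canonical isomorphisms. In this note, I give an elementary proof of this
theorem of Huebschmann and Vitagliano. In foliated coordinates, the brackets
are obtained by applying the anchors to the components of their arguments. All
higher Jacobi identities then follow from $d^{2}=0$ in two lines, and two more
lines take care of a change of splitting. No general theorem on homotopy
algebras is used.
\end{abstract}

\maketitle

\section{Introduction}

A foliation of a manifold $M$ has two basic complexes: the algebra
$A=\overline{\Lambda}$ of leafwise forms, and the module
$\overline{\Lambda}\otimes\overline{\X}$ of leafwise forms with values in the
normal bundle. Their cohomologies stand in for functions and vector fields on
the space of leaves, and they form a graded Lie-Rinehart algebra. Vitagliano
\cite{v14} proved that this algebra comes from a strong homotopy (SH)
Lie-Rinehart structure on the complexes, an earlier form of which is due to
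Huebschmann \cite{h05}. He expressed the operations through
Fr\"olicher-Nijenhuis calculus, and showed that different choices of a
complementary distribution give canonically isomorphic structures. These
statements are collected in Theorem \ref{Main} below.

The proof given here rests on one substitution. Let $u^{\alpha}$ be transverse
coordinates, and let $Z$ be a generic even element of
$\Q=\overline{\Lambda}\otimes\overline{\X}[1]$, with components $Z^{\alpha}$.
A complementary distribution lets one write any form on $M$ as a polynomial in
the $du^{\alpha}$ with coefficients in $A$. Let $\pi_{Z}$ replace
$du^{\alpha}$ by $-Z^{\alpha}$. The generating functions $D$ of the anchors
and $F$ of the brackets are
\[
D_{Z}=\pi_{Z}\circ d|_{A},\qquad F_{Z}^{\alpha}=D_{Z}Z^{\alpha}.
\]
The Jacobi identities of the anchors amount to $dda=0$ for $a\in A$. By the
second formula, those of the brackets follow from them by a single use of the
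Leibniz rule. A change of splitting is handled in the same way.

Three other kinds of proof are available, and each passes through a general
theorem. Firstly, \cite{v14} relies on the equivalence between SH Lie-Rinehart
algebras and multi-differential algebras (see also \cite{h05,h17}). This is
proved by expanding Chevalley-Eilenberg differentials and Jacobiators, and a
further computation translates morphisms into brackets. Secondly, Ji
\cite{j14} obtains the brackets from Voronov's theorem on higher derived
brackets \cite{v05}. On that route, independence of choices is a separate
theorem, proved by Cattaneo and Sch\"atz by integrating a flow of
coderivations \cite{cs08} (see \cite{gtz} for its use in changing a
splitting). Thirdly, the structure can be obtained by homotopy transfer
\cite{v14,cxx}, or from the deformation theory of Dirac structures \cite{bcsx}.
The present argument uses none of these results and has no analogous general
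step. Existence and canonicity need only Frobenius coordinates and the fact
that derivations and homomorphisms are determined on generators. The
Fr\"olicher-Nijenhuis formulas need one classical commutator in addition.

Several ingredients are borrowed. That the structure is encoded in the de Rham
differential is the idea of \cite{h05,v14}. Testing identities on equal, even
arguments is done in \cite{v05,v14}, and the auxiliary parameters that justify
it are the ``even rules'' of \cite{dm99}. The expression for $F_{Z}$ is the
equation for the involutivity of a graph (compare \cite[Section 4]{j14} and
\cite{sz}), and it is also what the bracket formula of \cite{v14} gives on the
forms $du^{\alpha}$. What I have not seen elsewhere is its use as a definition,
to reduce every identity for the brackets to an identity for the anchors.

The note has three parts. In the first, Section \ref{SHS} restates the
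definitions in terms of generating functions. In the second, Section \ref{HAF}
states the theorem, Section \ref{Exist} constructs the structure, Section
\ref{FN} computes its operations, and Section \ref{CS} changes the splitting.
The third is an appendix on representatives of cohomology classes.

\subsection{Conventions and notations}

Notations and signs follow \cite{v14}. Vector spaces are real and
$\mathbb{Z}$-graded, commutators are graded, and the Koszul sign rule is in
force. In the exponent of $(-)$, a homogeneous element stands for its degree.
A string of $k$ arguments equal to $Z$ is written $Z^{\times k}$, and
$S_{i,j}$ is the set of $(i,j)$-unshuffles. Repeated coordinate indices are
summed.

\part{Algebraic Preliminaries}

\section{Strong Homotopy Structures and Generating Functions\label{SHS}}

Let $A$ be a graded commutative, unital algebra and $\Q$ a graded $A$-module.

\begin{definition}[\cite{k01,v14}]\label{LR}
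An $LR_{\infty}[1]$\emph{-algebra} structure on $(A,\Q)$ consists of
\emph{brackets} $\{Z_{1},\ldots,Z_{k}\}\in\Q$, $k\geq1$, and \emph{anchors}
$\{Z_{1},\ldots,Z_{k}|a\}\in A$, $k\geq0$. They are $\mathbb{R}$-multilinear,
of degree $1$, graded symmetric in the $Z_{i}\in\Q$, and subject to the
following axioms.
\begin{enumerate}
\item[(a)] Each anchor is a derivation in $a\in A$ and is $A$-linear in each
$Z_{i}$.
\item[(b)] The brackets satisfy
\[
\{Z_{1},\ldots,Z_{k-1},aZ_{k}\}=\{Z_{1},\ldots,Z_{k-1}|a\}Z_{k}
+(-)^{a(Z_{1}+\cdots+Z_{k-1}+1)}a\{Z_{1},\ldots,Z_{k}\}.
\]
\item[(c)] $\Q$ is an $L_{\infty}[1]$-algebra and $A$ is an
$L_{\infty}[1]$-module over it. That is, if brackets and anchors are assembled
into graded symmetric operations on $\Q\oplus A$, vanishing when two entries
lie in $A$, then all the Jacobiators
\[
J^{n}(b_{1},\ldots,b_{n})=\sum_{i+j=n}\sum_{\sigma\in S_{i,j}}\pm
\{\{b_{\sigma(1)},\ldots,b_{\sigma(i)}\},b_{\sigma(i+1)},\ldots,b_{\sigma(n)}\}
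\]
vanish. Here $\pm$ is the Koszul sign.
\end{enumerate}
\end{definition}

Let $S=\mathbb{R}\oplus\m$ be any finite dimensional, graded commutative
algebra with $\m$ a nilpotent ideal. I extend scalars to $S$, in all spaces and
multilinear maps, without changing notation. A \emph{point} is a degree $0$
element $Z$ of $\m\otimes_{\mathbb{R}}\Q$. A family $T=(T_{k})_{k\geq0}$ of
graded symmetric $k$-linear maps on $\Q$, all of the same degree and with the
same target, has the \emph{generating function}
\[
T(Z)=\sum_{k}\frac{1}{k!}T_{k}(Z^{\times k}),
\]
a finite sum at every point. Products and composites of generating functions
are again generating functions, by symmetrization.

\begin{lemma}\label{Pol}
A family $T$ is determined by the values of its generating function at all
points.
\end{lemma}

\begin{proof}
Given homogeneous $Z_{1},\ldots,Z_{k}$, let $S$ be generated by elements $t_{i}$
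of degree $-\deg Z_{i}$, with relations $t_{i}^{2}=0$. The coefficient of
$t_{1}\cdots t_{k}$ in $T(\sum t_{i}Z_{i})$ is $\pm T_{k}(Z_{1},\ldots,Z_{k})$.
\end{proof}

Suppose brackets and anchors are given, with no axioms assumed. Denote their
generating functions by
\[
F_{Z}=\sum_{k\geq1}\frac{1}{k!}\{Z^{\times k}\},\qquad
D_{Z}=\sum_{k\geq0}\frac{1}{k!}\{Z^{\times k}|\,\cdot\,\}.
\]
Adjoin to $S$ a parameter $\epsilon$ of degree $-1$, so that $\epsilon^{2}=0$,
and define the \emph{derivative along} $F$ by
\[
T(Z+\epsilon F_{Z})=T(Z)+\epsilon\,\partial T(Z),\qquad\text{i.e.,}\qquad
\partial T(Z)=(-)^{T}\sum_{j}\frac{1}{j!}T_{j+1}(F_{Z},Z^{\times j}).
\]
By the first formula, $\partial$ kills constants, $\partial Z=F_{Z}$, and
\[
\partial(TU)=(\partial T)U+(-)^{T}T\,\partial U,
\]
where $TU$ is a product, or an operator $T(Z)$ applied to $U(Z)$. I often omit
the argument $Z$ after $\partial$.

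\begin{lemma}\label{Jac}
Axiom \emph{(c)} holds iff, at all points,
\[
\partial D=D_{Z}^{2}\qquad\text{and}\qquad\partial F=0.
\]
\end{lemma}

\begin{proof}
At a point there are no Koszul signs, and $S_{i,j}$ has $(i+j)!/i!j!$
elements. Therefore
\begin{align*}
\sum_{n}\frac{1}{n!}J^{n}(Z^{\times n})
&=\sum_{j}\frac{1}{j!}\{F_{Z},Z^{\times j}\}=-\partial F,\\
\sum_{n}\frac{1}{n!}J^{n+1}(Z^{\times n},a)
&=D_{Z}D_{Z}a+\sum_{j}\frac{1}{j!}\{F_{Z},Z^{\times j}|a\}
=(D_{Z}^{2}-\partial D)a.
\end{align*}
Jacobiators with two entries in $A$ vanish termwise. Now use Lemma \ref{Pol}.
\end{proof}

The \emph{Chevalley-Eilenberg algebra} $\Sym_{A}(\Q,A)$ consists of the finite
families $\omega=(\omega_{k})$ of graded symmetric, $A$-multilinear maps
$\Q^{\times k}\to A$. Its usual product and differential read, at points,
\[
(\omega\eta)(Z)=\omega(Z)\eta(Z),\qquad
(d_{\Q}\omega)(Z)=D_{Z}\,\omega(Z)-\partial\omega(Z).
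\]

\begin{definition}[\cite{v14}]\label{Mor}
A \emph{morphism} $(A,\Q^{\prime})\to(A,\Q)$ of $LR_{\infty}[1]$-algebras is a
degree $0$ homomorphism of unital algebras
$\psi:\Sym_{A}(\Q,A)\to\Sym_{A}(\Q^{\prime},A)$ which commutes with the
differentials and with the projections $\omega\mapsto\omega_{0}$.
\end{definition}

In \cite{v14}, a morphism is also described by its \emph{components}. These are
families $\Phi=(\Phi_{k})_{k\geq1}$ and $\phi=(\phi_{k})_{k\geq0}$ on
$\Q^{\prime}$, with values in $\Q$ and in $\mathrm{End}\,A$, such that
\begin{equation}\label{comp}
(\psi\omega)(Z)=\phi_{Z}\big(\omega(\Phi(Z))\big).
\end{equation}
With primes referring to $\Q^{\prime}$, the conditions on the components are
\begin{equation}\label{morph}
\phi_{Z}D_{\Phi(Z)}=D_{Z}^{\prime}\phi_{Z}-\partial^{\prime}\phi,\qquad
\partial^{\prime}\Phi=F_{\Phi(Z)}.
\end{equation}
The first is the compatibility with the anchors. The second is the usual
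definition of a morphism of $L_{\infty}[1]$-algebras, written at points. I will
verify both Definition \ref{Mor} and (\ref{morph}) directly, so their
equivalence is not needed.

\part{Foliations}

\section{The Two Complexes of a Foliation\label{HAF}}

Let $C$ be an involutive distribution on $M$, with module of sections $C\X$.
Let $C\Lambda^{1}\subset\Lambda^{1}(M)$ be its annihilator, $C\Lambda^{k}$ the
$k$th exterior power of $C\Lambda^{1}$, and $I\subset\Lambda(M)$ the
differential ideal generated by $C\Lambda^{1}$. Put
\[
A=\overline{\Lambda}=\Lambda(M)/I,\qquad\overline{\X}=\X(M)/C\X,\qquad
\Q=A\otimes_{C^{\infty}(M)}\overline{\X}[1].
\]
An overbar denotes the projection of forms to $A$, also written $p$, and the
projection of form-valued vector fields to $\Q$. The differential induced on
$A$ is $\db$. There is an obvious pairing $\langle Z,\xi\rangle\in A$ between
$Z\in\Q$ and $\xi\in C\Lambda^{1}$.

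By the Frobenius theorem, $M$ is covered by \emph{adapted coordinates}
$(x^{i},u^{\alpha})$, in which the $du^{\alpha}$ span $C\Lambda^{1}$. Let
$e_{\alpha}\in\Q$ be the class of $\partial/\partial u^{\alpha}$. Locally,
\[
Z=Z^{\alpha}e_{\alpha},\qquad Z^{\alpha}=\langle Z,du^{\alpha}\rangle\in A.
\]
The $e_{\alpha}$ are parallel for the Bott connection, so the differential of
$\Q$ is $\db Z=(\db Z^{\alpha})e_{\alpha}$.

A form-valued vector field $Z\in\Lambda^{k}(M)\otimes\X(M)$ is given degree
$k-1$, in agreement with the grading of $\Q$. It has an insertion $i_{Z}$, of
the same degree, and a Lie derivative $L_{Z}=[i_{Z},d]$. The
Nijenhuis-Richardson and Fr\"olicher-Nijenhuis brackets are defined by
$[i_{Y},i_{Z}]=i_{[Y,Z]_{\nr}}$ and $[L_{Y},L_{Z}]=L_{\fn{Y}{Z}}$. They obey
the classical formula \cite[Section 8]{kms}
\begin{equation}\label{Li}
[L_{Y},i_{Z}]=i_{\fn{Y}{Z}}-(-)^{(Y+1)Z}L_{i_{Z}Y},
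\end{equation}
where $i_{Z}Y=(i_{Z}\otimes\mathrm{id})Y$.

Now choose a distribution $V$ complementary to $C$, with projectors $P^{C}$ and
$P^{V}$. Its curvature $R=\frac{1}{2}\fn{P^{C}}{P^{C}}$ is given by
$R(X,Y)=P^{C}[P^{V}X,P^{V}Y]$. Extension by zero on $V$ embeds $A$ in
$\Lambda(M)$, and $\overline{\X}$ becomes the module of sections of $V$. In this
way elements of $\Q$ become form-valued vector fields.

\begin{theorem}[Huebschmann \cite{h05}, Vitagliano \cite{v14}]\label{Main}
\leavevmode
\begin{enumerate}
\item The choice of $V$ determines an $LR_{\infty}[1]$-algebra structure on
$(A,\Q)$ with $\{|a\}=\db a$ and $\{Z\}=\db Z$. Its Chevalley-Eilenberg algebra
is isomorphic to $(\Lambda(M),d)$.
\item The next operations are
\begin{align*}
\{Z|a\}&=-(-)^{Z}L_{Z}a+i_{[R,Z]_{\nr}}a,\\
\{Z_{1},Z_{2}|a\}&=-i_{[[R,Z_{1}]_{\nr},Z_{2}]_{\nr}}a,\\
\{Z_{1},Z_{2}\}&=-(-)^{Z_{1}}\fn{Z_{1}}{Z_{2}}+[[R,Z_{1}]_{\nr},Z_{2}]_{\nr},\\
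\{Z_{1},Z_{2},Z_{3}\}&=-[[[R,Z_{1}]_{\nr},Z_{2}]_{\nr},Z_{3}]_{\nr},
\end{align*}
and all higher ones vanish.
\item Up to the sign $-(-)^{Z}$ due to the shift of degrees, the binary
operations induce in cohomology the canonical graded Lie-Rinehart structure
\[
\big[[\overline{Z}],[\overline{Y}]\big]=\big[\overline{\fn{Z}{Y}}\big],\qquad
[\overline{Z}]\cdot[\overline{\lambda}]=\big[\overline{L_{Z}\lambda}\big].
\]
\item The structures determined by two complementary distributions are related
by a canonical isomorphism, with $\Phi_{1}=\mathrm{id}_{\Q}$ and
$\phi_{0}=\mathrm{id}_{A}$. For three distributions, the composite of two
canonical isomorphisms is the third.
\end{enumerate}
\end{theorem}

\section{The Homotopy Lie-Rinehart Algebra via Substitution\label{Exist}}

In this section I prove Part (1). The choice of $V$ gives
$\Lambda(M)=\bigoplus_{k}A\otimes C\Lambda^{k}$. Call $k$ the \emph{weight}. For
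$Z\in\Q$, the derivation $i_{Z}$ kills $A$ and sends $\xi\in C\Lambda^{1}$ to
$\langle Z,\xi\rangle$. Hence the $i_{Z}$ lower the weight by one, are
$A$-linear, and commute with each other. Moreover $i_{aZ}=ai_{Z}$.

If $Z$ is a point, $i_{Z}$ is a nilpotent derivation of degree $0$. So
\[
\pi_{Z}:=p\circ e^{-i_{Z}}:\Lambda(M)\longrightarrow A
\]
is an algebra homomorphism. It is the substitution
\[
\pi_{Z}a=a,\qquad\pi_{Z}\xi=-\langle Z,\xi\rangle,\qquad
a\in A,\quad\xi\in C\Lambda^{1}.
\]
Work for the moment over the domain of adapted coordinates, and define
\begin{equation}\label{DF}
D_{Z}a:=\pi_{Z}\,da,\qquad F_{Z}:=(D_{Z}Z^{\alpha})\,e_{\alpha}.
\end{equation}
These are the generating functions of the operations
\begin{align}
\{Z_{1},\ldots,Z_{k}|a\}&=(-)^{k+Z_{1}+\cdots+Z_{k}}\,
p\,i_{Z_{1}}\cdots i_{Z_{k}}da,\label{anch}\\
\{Z_{1},\ldots,Z_{k}\}&=\sum_{l=1}^{k}(-)^{Z_{l}(Z_{l+1}+\cdots+Z_{k})}
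\{Z_{1},\ldots,\widehat{Z_{l}},\ldots,Z_{k}|Z_{l}^{\alpha}\}\,e_{\alpha},
\label{brack}
\end{align}
where the hat marks an omitted entry. The unary operations are $\db$.

Since $\pi_{Z}$ is a homomorphism fixing $A$, the operator $D_{Z}$ is a
derivation of $A$. Together with (\ref{anch}), this gives Axiom (a). For Axiom
(b), replace $Z_{k}$ by $aZ_{k}$ in (\ref{brack}). By (a), every summand gets
multiplied by $(-)^{a(Z_{1}+\cdots+Z_{k-1}+1)}a$, and the summand $l=k$ produces
the extra term $\{Z_{1},\ldots,Z_{k-1}|a\}Z_{k}$.

The rest follows from one equation.

\begin{lemma}\label{Key}
As maps from forms to $A$,
\begin{equation}\label{str}
\pi_{Z}\circ d=D_{Z}\circ\pi_{Z}-\partial\pi.
\end{equation}
\end{lemma}

\begin{proof}
Each of the three terms is a degree $1$ derivation along $\pi_{Z}$. For the
last one, apply $\partial$ to $\pi_{Z}(\omega\eta)=\pi_{Z}(\omega)\pi_{Z}(\eta)$.
So it suffices to test (\ref{str}) on generators. On $a\in A$ it reads
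$\pi_{Z}da=D_{Z}a$, because $\pi_{Z}a=a$ is constant. On $du^{\alpha}$ it reads
$0=-D_{Z}Z^{\alpha}+F_{Z}^{\alpha}$. These are the two definitions (\ref{DF}).
\end{proof}

On $\xi\in C\Lambda^{1}$, Equation (\ref{str}) gives
$\langle F_{Z},\xi\rangle=\pi_{Z}d\xi+D_{Z}\langle Z,\xi\rangle$, and the right
hand side involves no coordinates. Therefore the brackets (\ref{brack}) agree on
overlaps of charts and are defined on all of $M$. Axioms (a), (b) and Equation
(\ref{str}) are local, so they hold on $M$ too.

\begin{proposition}\label{Main1}
The operations (\ref{anch}) and (\ref{brack}) satisfy Axiom \emph{(c)}.
\end{proposition}

\begin{proof}
Apply (\ref{str}) to $da$, and use $\pi_{Z}da=D_{Z}a$:
\[
0=\pi_{Z}\,dda=D_{Z}^{2}a-(\partial D)a.
\]
Then apply $\partial$ to $F_{Z}^{\alpha}=D_{Z}Z^{\alpha}$:
\[
\partial F^{\alpha}=(\partial D)Z^{\alpha}-D_{Z}F_{Z}^{\alpha}
=(\partial D-D_{Z}^{2})Z^{\alpha}=0.
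\]
These are the two conditions in Lemma \ref{Jac}.
\end{proof}

Finally, define
\[
\Theta:\Lambda(M)\longrightarrow\Sym_{A}(\Q,A),\qquad
(\Theta\omega)(Z):=\pi_{Z}\omega.
\]
The $k$th component of $\Theta\omega$ is
$\pm p\,i_{Z_{1}}\cdots i_{Z_{k}}\omega$, which is $A$-multilinear and depends
only on the weight $k$ part of $\omega$. By restriction to $\overline{\X}$, a
graded symmetric, $A$-multilinear map $\Q^{\times k}\to A$ is the same as an
alternating, $C^{\infty}(M)$-multilinear map $\overline{\X}{}^{\times k}\to A$,
i.e., an element of $A\otimes C\Lambda^{k}$. Under this identification $\Theta$
is the identity up to signs, so it is bijective. It is multiplicative because
$\pi_{Z}$ is, and (\ref{str}) says that $\Theta d=d_{\Q}\Theta$. This proves
Part (1).

\section{The Operations in Fr\"olicher-Nijenhuis Calculus\label{FN}}

Here I prove Parts (2) and (3). Write $d=\delta_{1}+\delta_{2}$, with
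\[
\delta_{1}=d+i_{R},\qquad\delta_{2}=-i_{R}.
\]
Since $R\in C\Lambda^{2}\otimes C\X$, both derivations kill the $du^{\alpha}$,
and $\delta_{2}$ raises the weight by two. For $a\in A$, the form $\delta_{1}a$
has components of weights $0$ and $1$ only. Indeed, by the Leibniz rule it is
enough to check this on functions, where it is clear, and on $1$-forms, where
$da(X,Y)=-a([X,Y])=-(i_{R}a)(X,Y)$ for $X,Y$ in $V$. So, at a point $Z$,
(\ref{anch}) becomes
\begin{equation}\label{wt}
\{Z^{\times k}|a\}=(-i_{Z})^{k}\delta_{k}a,\qquad k=1,2,
\end{equation}
and the anchors with $k>2$ vanish. By (\ref{brack}), so do the brackets with
more than three entries.

For $k=1,2$, consider the $m$-fold commutator
\[
\delta_{k}^{(m)}=[\cdots[\delta_{k},i_{Z}],\ldots,i_{Z}]
=\sum_{l}\tbinom{m}{l}(-i_{Z})^{l}\,\delta_{k}\,i_{Z}^{m-l}.
\]
On generators,
\[
\delta_{k}^{(m)}a=(-i_{Z})^{m}\delta_{k}a,\qquad
\delta_{k}^{(m)}du^{\alpha}=m(-i_{Z})^{m-1}\delta_{k}Z^{\alpha}.
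\]
By (\ref{wt}), $\delta_{k}^{(k)}a=\{Z^{\times k}|a\}$. Likewise, the derivation
$\delta_{k}^{(k+1)}$ kills $A$ and sends $du^{\alpha}$ to
$(k+1)\{Z^{\times k}|Z^{\alpha}\}=\{Z^{\times(k+1)}\}^{\alpha}$, so it is the
insertion of $\{Z^{\times(k+1)}\}$. Iterated commutators with the $i_{Z}$ are
graded symmetric, because the $i_{Z}$ commute. Hence, by Lemma \ref{Pol}, for all
$Z_{l}\in\Q$ and $k=1,2$,
\begin{align*}
\{Z_{1},\ldots,Z_{k}|a\}&=[\cdots[\delta_{k},i_{Z_{1}}],\ldots,i_{Z_{k}}]\,a,\\
i_{\{Z_{1},\ldots,Z_{k+1}\}}&=[\cdots[\delta_{k},i_{Z_{1}}],\ldots,i_{Z_{k+1}}].
\end{align*}
Now $[d,i_{Z}]=-(-)^{Z}L_{Z}$. Moreover $i_{Z_{2}}Z_{1}=0$, so that (\ref{Li})
gives $[L_{Z_{1}},i_{Z_{2}}]=i_{\fn{Z_{1}}{Z_{2}}}$. Substituting these yields
the four formulas of Part (2).

The forms $i_{[R,Z]_{\nr}}a$ and $i_{[[R,Z_{1}]_{\nr},Z_{2}]_{\nr}}du^{\alpha}$
have weight one, so $p$ kills them. Projecting the binary operations, one is left
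with
\[
\{Z|a\}=-(-)^{Z}\overline{L_{Z}a},\qquad
\{Z,Y\}=-(-)^{Z}\overline{\fn{Z}{Y}}.
\]
The identity $J^{2}=0$ makes these operations descend to cohomology. There,
$J^{3}=0$ and Axioms (a), (b) become the axioms of a graded Lie-Rinehart
algebra. This proves Part (3), with the lifts of cocycles determined by $V$. Any
other lifts give the same classes (see Appendix \ref{App}).

\section{Changing the Complementary Distribution\label{CS}}

It remains to prove Part (4). Let $V^{\prime}$ be a second complementary
distribution, and mark its objects with a prime. The spaces $A$ and $\Q$, the
projection $p$ and the components $Z^{\alpha}$ do not depend on the choice. The
embeddings of $A$ in $\Lambda(M)$ do, and I now denote them by $j$ and
$j^{\prime}$.

Put
\[
\psi:=\Theta^{\prime}\circ\Theta^{-1}.
\]
Both $\Theta$ and $\Theta^{\prime}$ are isomorphisms of differential graded
algebras, and $(\Theta\omega)_{0}=p\omega=(\Theta^{\prime}\omega)_{0}$. So $\psi$
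is an isomorphism in the sense of Definition \ref{Mor}. The statement about three
distributions is clear from the formula.

\begin{proposition}
The components of $\psi$ are
\[
\phi_{Z}=\pi_{Z}^{\prime}\circ j,\qquad
\Phi(Z)=(\phi_{Z}^{-1}\otimes\mathrm{id})Z.
\]
They satisfy (\ref{morph}), with $\phi_{0}=\mathrm{id}_{A}$ and
$\Phi_{1}=\mathrm{id}_{\Q}$.
\end{proposition}

\begin{proof}
The map $\phi_{Z}$ is a $C^{\infty}(M)$-linear algebra endomorphism of $A$, equal
to the identity modulo $\m$. Its inverse is the finite sum
$\sum_{n}(\mathrm{id}-\phi_{Z})^{n}$. Thus $\Phi$ is a generating function, and
$\phi_{0}$, $\Phi_{1}$ are the identities. Abbreviate $\Phi(Z)$ to $\Phi$. Then
$\phi_{Z}\Phi^{\alpha}=Z^{\alpha}$, and
\[
\pi_{Z}^{\prime}=\phi_{Z}\circ\pi_{\Phi},
\]
since both homomorphisms send $ja$ to $\phi_{Z}a$ and $du^{\alpha}$ to
$-Z^{\alpha}$. This is (\ref{comp}).

Apply (\ref{str}), for $V^{\prime}$, to $ja$:
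\[
\phi_{Z}D_{\Phi}a=\pi_{Z}^{\prime}\,d\,ja
=D_{Z}^{\prime}\phi_{Z}a-(\partial^{\prime}\phi)a.
\]
Then apply $\partial^{\prime}$ to $\phi_{Z}\Phi^{\alpha}=Z^{\alpha}$, and use
$\partial^{\prime}Z^{\alpha}=D_{Z}^{\prime}Z^{\alpha}
=D_{Z}^{\prime}\phi_{Z}\Phi^{\alpha}$:
\[
\phi_{Z}\,\partial^{\prime}\Phi^{\alpha}
=(D_{Z}^{\prime}\phi_{Z}-\partial^{\prime}\phi)\Phi^{\alpha}
=\phi_{Z}D_{\Phi}\Phi^{\alpha}=\phi_{Z}F_{\Phi}^{\alpha}.
\]
As $\phi_{Z}$ is invertible, these are the two conditions (\ref{morph}).
\end{proof}

This completes the proof of Theorem \ref{Main}.

\begin{remark}
The components are easy to write in coordinates. Put $\theta^{i}=\db x^{i}$ and
$\Delta=P^{C}-P^{\prime\,C}
=\Delta_{\alpha}^{i}\,du^{\alpha}\otimes\partial/\partial x^{i}$. Then
$j\theta^{i}=j^{\prime}\theta^{i}+\Delta_{\alpha}^{i}du^{\alpha}$, so that
$\phi_{Z}\theta^{i}=\theta^{i}-w^{i}$ with $w^{i}=\Delta_{\alpha}^{i}Z^{\alpha}$.
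Hence $\phi_{Z}^{-1}\theta^{i}=\theta^{i}+\Delta_{\alpha}^{i}\Phi^{\alpha}$.
Regarding elements of $A$ as polynomials in $\theta$, one gets
\[
\Phi^{\alpha}(\theta)=Z^{\alpha}\big(\theta+\Delta\Phi(\theta)\big),
\]
which determines all the $\Phi_{k}$ by iteration:
\[
\Phi^{\alpha}=Z^{\alpha}
+w^{i}\frac{\partial Z^{\alpha}}{\partial\theta^{i}}
+w^{l}\frac{\partial w^{i}}{\partial\theta^{l}}
\frac{\partial Z^{\alpha}}{\partial\theta^{i}}
+\frac{1}{2}\,w^{i}w^{l}\frac{\partial}{\partial\theta^{l}}
\frac{\partial Z^{\alpha}}{\partial\theta^{i}}+\cdots.
\]
The closed formula for $\Phi_{k}$ in the arXiv text of \cite{v14} contains only
the terms with first derivatives. The others do not vanish in general: if
$\Delta_{\alpha}^{i}=\delta_{\alpha}^{i}$, with $i,\alpha=1,2$, the last
displayed term gives $\Phi_{3}(e_{1},e_{2},\theta^{1}\theta^{2}e_{1})=\pm e_{1}$.
The difference appears to come from the use there of $i_{\Delta}^{k}$ in place of
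$i_{\Delta}^{k}/k!$ in the expansion of $j=e^{i_{\Delta}}j^{\prime}$. The
isomorphism $\psi$ itself is the same as in \cite{v14}.
\end{remark}

\part{Appendix}

\appendix

\section{Lifts of Cocycles\label{App}}

I check here that the classes in Part (3) of Theorem \ref{Main} do not depend on
how the cocycles are lifted to $M$. For any form-valued vector field $W$,
\[
p\,i_{W}du^{\alpha}=\overline{W}{}^{\alpha},\qquad
p\,L_{W}du^{\alpha}=\pm\db\,\overline{W}{}^{\alpha}.
\]
The $du^{\alpha}$ generate $I$ locally. So $i_{W}$ preserves $I$ if
$\overline{W}=0$, and $L_{W}$ preserves $I$ if $\overline{W}$ is a cocycle.

Let $\overline{Z}$ and $\overline{\lambda}$ be cocycles, and let $\overline{W}=0$.
Since $L_{Z}$ preserves $I$, the element $\overline{L_{Z}\lambda}$ does not
depend on the lift $\lambda$. Since $d\lambda\in I$, the element
$\overline{L_{W}\lambda}=\pm\db\,\overline{i_{W}\lambda}$ is exact, so the class
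of $\overline{L_{Z}\lambda}$ does not depend on the lift $Z$ either. Finally,
$[L_{Z},i_{W}]$ preserves $I$. Evaluating (\ref{Li}) on $du^{\alpha}$ and applying
$p$ shows that $\overline{\fn{Z}{W}}=\pm\db\,\overline{i_{W}Z}$ is exact. The other
entry of the bracket is covered by skew-symmetry.

\end{document}
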